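\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sig}{\mathfrak{S}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\SP}{\#\mathrm{P}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Complexity of Dellac configurations and Bruhat intervals]{The complexity of the generalized Dellac configurations and of the Poincar\'e polynomials of Schubert varieties}
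\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Poincar\'e polynomials of the degenerate flag varieties enumerate Dellac configurations by inversions, and Feigin's continued fraction computes them in polynomial time. We prove that for Dellac configurations of arbitrary shape, evaluating the inversion enumerator at any fixed nonzero algebraic number is $\SP$-hard. We deduce that the following problems are $\SP$-complete: counting the perfect matchings of a bipartite permutation graph, counting the permutations below a given one in the Bruhat order, counting the points of a Schubert variety over a fixed finite field, and computing the Euler characteristic of a linear degeneration of the flag variety. The proof continues the size of a block of rows to the value $-1$, at which the construction of a configuration column by column simulates the Temperley--Lieb algebra.
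\end{abstract}

\section{Introduction}

The normalized median Genocchi numbers $(h_n)_{n\geq 0}=(1,1,2,7,38,295,\hdots)$ count the tableaux of Dellac \cite{Dellac}, in which $2n$ dots are placed in a diagonal band, one in each row and two in each column. In this paper the band and the numbers of dots are arbitrary. We write $[m]=1+q+\dots+q^{m-1}$ and $[m]!=[1][2]\cdots[m]$, and $\qbin{m}{r}$ is the Gaussian binomial coefficient.

\begin{definition}
A \textit{shape} $B$ of width $s$ and height $h$ consists of positive integers $d_1,\hdots,d_s$ with sum $h$, and of two weakly increasing sequences $(a_j)$ and $(b_j)$ with $1\leq a_j\leq b_j\leq h$. The \textit{boxes} of $B$ are the pairs $(j,i)$ with $a_j\leq i\leq b_j$, where $j$ is the column and $i$ is the row, counted from the bottom. A \textit{Dellac configuration of shape $B$} is a set of boxes, called dots, with one dot in each of the $h$ rows and $d_j$ dots in the $j$-th column. Two dots $(j,i)$ and $(j',i')$ form an \textit{inversion} if $j<j'$ and $i>i'$. We denote by $DC(B)$ the set of these configurations, and we put
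$$P_B(q)=\sum_{C\in DC(B)}q^{\inv(C)}.$$
The shape is \textit{simple} if $d_j=1$ for all $j$.
\end{definition}

Dellac's tableaux have the shape $B_n$ of width $n$ given by $(d_j,a_j,b_j)=(2,j,n+j)$. Feigin \cite{Feigin1,Feigin2} found their geometric meaning.

\begin{theorem}[Feigin, 2011--2012]\label{thm:feigin}
The Poincar\'e polynomial of the degenerate flag variety $\F_n^a$ is $P_{B_n}(q^2)$. Moreover,
$$\sum_{n\geq0}q^{\binom n2}P_{B_n}(q^{-1})\,t^n=\cfrac{1}{1-\cfrac{\lambda_1t}{1-\cfrac{\lambda_2t}{1-\cdots}}}$$
with $\lambda_{2p-1}=\qbin{p+1}{2}$ and $\lambda_{2p}=q\lambda_{2p-1}$.
\end{theorem}

Han and Zeng \cite{HZ} had obtained the same continued fraction from the $q$-Gandhi polynomials, and Bigeni \cite{Bigeni} explained it by a bijection with weighted Dyck paths. It allows one to compute $P_{B_n}(q)$ in time polynomial in $n$.

The geometric meaning persists for every shape. Consider the flags $0=V_0\subset V_1\subset\dots\subset V_s=\C^h$ such that
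$$\dim V_j=d_1+\dots+d_j,\qquad \C^{a_j-1}\subset V_{j-1},\qquad V_j\subset\C^{b_j}.$$
They form a union of Schubert cells, with one cell of dimension $\inv(C)$ for each $C\in DC(B)$. Cerulli Irelli and Lanini \cite{CL} realized $\F_n^a$ as a Schubert variety in this way. The variety $\F_n^a$ also belongs to a second family, the \textit{linear degenerations} of the flag variety introduced in \cite{CFFFR}.

Simple shapes have been studied under other names. Their configurations are the rook placements on skew Ferrers boards, whose relation with the Bruhat order was described by Sj\"ostrand \cite{Sjostrand}. They are also the perfect matchings of the \textit{bipartite permutation graphs}, or \textit{monotone graphs}, which Diaconis, Graham and Holmes \cite{DGH} met in the statistics of truncated data. These graphs lie between two classes for which the complexity of counting is known \cite{OUU}.

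\begin{theorem}[Okamoto, Uehara and Uno, 2009]
Counting perfect matchings is $\SP$-complete for chordal bipartite graphs. It can be done in polynomial time for chain graphs.
\end{theorem}

Dyer, Jerrum and M\"uller \cite{DJM} gave a rapidly mixing Markov chain on the perfect matchings of a monotone graph. To our knowledge, the complexity of exact counting has remained open for monotone graphs, and for the larger classes of biconvex and convex graphs. The same is true of the lower intervals of the Bruhat order, although the case of the weak order is settled \cite{DP}.

\begin{theorem}[Dittmer and Pak, 2020]
Counting the permutations below a given permutation in the weak order is $\SP$-complete.
\end{theorem}

We are thus led to three questions about the scope of Theorem \ref{thm:feigin}.
\begin{enumerate}
\item Can $P_B(q)$ be computed efficiently for every shape $B$? In particular, can one count the perfect matchings of a monotone graph?
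\item Can one compute efficiently the Poincar\'e polynomial of a Schubert variety, or only the size of a lower Bruhat interval?
\item Can one compute efficiently the Euler characteristic of a linear degeneration of the flag variety?
\end{enumerate}

We show that the three answers are negative, unless every function of $\SP$ is computable in polynomial time. The first question is treated in \S\ref{sec:flows}. In \S\ref{sec:prelim}, we encode shapes by products of operators and we recall Vertigan's theorem on planar graphs. In \S\ref{sec:reduction}, we state and prove Theorem \ref{thm:main}: \textit{evaluating $P_B(q)$ is $\SP$-hard for every fixed algebraic number $q\neq0$}.

The other two questions are treated in \S\ref{sec:varieties}. In \S\ref{sec:bruhat}, we prove Theorem \ref{thm:bruhat}, which implies that \textit{computing the size of a lower Bruhat interval is $\SP$-complete}. In \S\ref{sec:linear}, we prove Theorem \ref{thm:linear}, which gives the same conclusion for the Euler characteristics of the linear degenerations.

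Hardness always refers to polynomial-time Turing reductions, and the size of a shape is its height. The number $q$ is not part of the input, and computations take place in the number field $\mathbb{Q}(q^{1/2})$. We call $q$ \textit{regular} if $q=1$, or if $q$ is neither $0$ nor a root of unity. In that case the numbers $[0],[1],[2],\hdots$ are pairwise distinct.

Our reductions rely on polynomial interpolation, a method that goes back to Valiant \cite{Valiant}. Large blocks are also used in \cite{DP}, modulo primes, to imitate weights that are not positive integers. The only hardness result that we use is Theorem \ref{thm:vertigan} below.

\section{Connection between Dellac configurations and flow polynomials}\label{sec:flows}

We compute $P_B(q)$ column by column, which amounts to running a program on a queue of polynomials. Adding $m$ rows together with a column of $m$ dots is an operation that depends polynomially on $q^{-m}[m]$. At $m=-1$, it moves the front of the queue to the back without loss of information. This gives access to every position of the queue, and allows us to evaluate the flow polynomial of any planar graph.

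\subsection{Preliminaries}\label{sec:prelim}

\subsubsection{\textbf{Programs}}

Let $M_w=\C[x]^{\otimes w}$, with $M_0=\C$, and let $M_w^k$ be its homogeneous part of total degree $k$. We use three kinds of \textit{instructions}.
\begin{itemize}
\item For $m\geq0$, the map $O_m:M_w\to M_{w+1}$ sends $f$ to $f\otimes x^m$.
\item The map $K:M_w\to M_{w-1}$ evaluates the first factor at $x=0$.
\item For $d\geq0$, the map $D^{(d)}:M_w\to M_w$ sends $x^{n_1}\otimes\dots\otimes x^{n_w}$ to
\begin{equation}\label{eq:D}
\sum_{r_1+\dots+r_w=d}q^{\sum_{i<j}(n_i-r_i)r_j}\;\qbin{n_1}{r_1}\cdots\qbin{n_w}{r_w}\;x^{n_1-r_1}\otimes\dots\otimes x^{n_w-r_w}.
\end{equation}
\end{itemize}
We write $D=D^{(1)}$. If $f$ is homogeneous of degree $k$, Formula (\ref{eq:D}) gives
\begin{equation}\label{eq:leibniz}
D^{(d)}(f\otimes g)=\sum_{r=0}^dq^{(d-r)(k-r)}D^{(r)}f\otimes D^{(d-r)}g.
\end{equation}
In particular $D(f\otimes g)=Df\otimes g+q^kf\otimes Dg$.

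\begin{definition}
A \textit{program} is a sequence of instructions leading from $M_0$ to $M_0$. Its \textit{value} is the image of $1$.
\end{definition}

A program draws a shape as follows. The instruction $O_m$ opens a \textit{band} of $m$ new rows, above all the previous ones. The instruction $K$ closes the lowest open band. For $d\geq1$, the instruction $D^{(d)}$ adds a column on the right, which is to receive $d$ dots and whose boxes are in the rows of the open bands.

If a column has no box, or if the numbers of rows and of dots differ, the value of the program is $0$, and we disregard this case. Otherwise we obtain a shape, because bands are closed in the order in which they were opened. Every shape is obtained in this way.

\begin{lemma}\label{lem:program}
If a program draws the shape $B$, then its value is $P_B(q)$.
\end{lemma}

\begin{proof}
After some instructions, consider the fillings of the columns drawn so far in which each row has at most one dot and each closed row has one. Give such a filling the weight $q^N$, where $N$ counts the pairs formed by a dot and a lower row which has no dot in the same column or further left. For a complete configuration, $N$ is the number of inversions. Attach to the filling the monomial $x^{n_1}\otimes\dots\otimes x^{n_w}$, where $n_i$ is the number of empty rows of the $i$-th open band from the bottom.

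We claim that the current vector is the weighted sum of these monomials. The instructions $O_m$ and $K$ clearly preserve this property. Suppose that a new column receives $r_i$ dots in the $i$-th band, for each $i$. The new pairs inside the $i$-th band contribute $\qbin{n_i}{r_i}$, and there are $(n_i-r_i)r_j$ new pairs between the bands $i<j$. This is Formula (\ref{eq:D}).
\end{proof}

The $d$ dots of a column can be distributed among $d$ copies of this column in $d!$ ways, and the inversions so created are enumerated by $[d]!$. This gives the following fact.

\begin{fact}\label{fact:simple}
We have $D^d=[d]!\,D^{(d)}$. If $B'$ is the simple shape obtained from $B$ by repeating the $j$-th column $d_j$ times for all $j$, then $P_{B'}(q)=[d_1]!\cdots[d_s]!\,P_B(q)$.
\end{fact}

\subsubsection{\textbf{Invariants}}

We call \textit{invariants} the elements of the kernel of $D$, and we denote by $Z_w^k$ the space of invariants in $M_w^k$. The basic example is
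$$c=x\otimes1-1\otimes x\in Z_2^1.$$
A tensor product of homogeneous invariants is an invariant.

\begin{lemma}\label{lem:invariants}
Let $q$ be regular, and let $f=\sum_ax^a\otimes f_a$ and $g=\sum_ag_a\otimes x^a$ be elements of $M_w^k$, with $w\geq1$. Then
\begin{align}
f\in Z_w^k&\iff f_a=(-1)^aq^{\binom a2}D^{(a)}f_0\quad\text{for all $a$},\label{eq:left}\\
g\in Z_w^k&\iff g_a=(-1)^aq^{\binom{a+1}2-ak}D^{(a)}g_0\quad\text{for all $a$}.\label{eq:right}
\end{align}
In particular, an invariant is determined by its constant term in the first factor, and also by its constant term in the last factor.
\end{lemma}

\begin{proof}
By (\ref{eq:leibniz}), the equation $Df=0$ reads $[a+1]f_{a+1}=-q^aDf_a$, and the equation $Dg=0$ reads $q^{k-a-1}[a+1]g_{a+1}=-Dg_a$. We solve these recurrences with Fact \ref{fact:simple}.
\end{proof}

\subsubsection{\textbf{Flow polynomials}}

The \textit{flow polynomial} of a graph $\Gamma=(V,E)$ is
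$$\Phi_\Gamma(Q)=\sum_{A\subset E}(-1)^{|E|-|A|}Q^{\nu(A)},$$
where $\nu(A)$ is the dimension of the cycle space of $(V,A)$. Up to sign, it is the value of the Tutte polynomial at $(0,1-Q)$. We need the following case of the classification in \cite{Vertigan}.

\begin{theorem}[Vertigan, 2005]\label{thm:vertigan}
For every algebraic number $Q\notin\{0,1,2\}$, computing $\Phi_\Gamma(Q)$ for a planar graph $\Gamma$ is $\SP$-hard.
\end{theorem}

Let $\delta\neq0$. The Temperley--Lieb algebra on $2k$ strands has generators $u_1,\hdots,u_{2k-1}$ and relations
\begin{equation}\label{eq:TL}
u_i^2=\delta u_i,\qquad u_iu_{i\pm1}u_i=u_i,\qquad u_iu_j=u_ju_i\ \text{ for $|i-j|\geq2$}.
\end{equation}
We use its usual description by planar diagrams \cite{KL}: the generator $u_i$ joins the strands $i$ and $i+1$ by a cap and starts them again with a cup, and a closed curve is worth $\delta$. Put
$$p_i=1-\delta^{-1}u_i,\qquad \Omega=u_1u_3\cdots u_{2k-1}.$$
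For an element $W$ of the algebra, let $\langle W\rangle$ be the value of the closed diagram obtained by adding $k$ adjacent cups below $W$ and $k$ adjacent caps above it. Then
\begin{equation}\label{eq:plat}
\Omega W\Omega=\langle W\rangle\,\Omega.
\end{equation}

The next lemma is a form of a classical identity, which goes back to Penrose \cite{Penrose} for $\delta^2=4$; see \cite{FK} for the general case.

\begin{lemma}\label{lem:flow}
Given a planar graph $\Gamma=(V,E)$, one can compute in polynomial time an integer $k$ and a word $W$ in the letters $u_i$ and $p_i$ such that
$$\langle W\rangle=\delta^{k+|V|-|E|}\,\Phi_\Gamma(\delta^2).$$
\end{lemma}

\begin{proof}
Subdividing an edge changes neither $\Phi_\Gamma$ nor $|V|-|E|$, so we may assume that $\Gamma$ is simple. Draw it with straight edges and with its vertices at distinct heights, which takes polynomial time \cite{FPP}. Take the boundary of a thin neighbourhood of the drawing, and insert the element $p=1-\delta^{-1}u$ in the two strands that run along each edge.

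Expand this diagram, and let $A$ be the set of edges for which the term $1$ is chosen. The resulting curves bound a neighbourhood of $(V,A)$, so their number is $2\nu(A)+|V|-|A|$. The value of the diagram is therefore
$$\sum_{A\subset E}(-\delta^{-1})^{|E|-|A|}\,\delta^{2\nu(A)+|V|-|A|}=\delta^{|V|-|E|}\,\Phi_\Gamma(\delta^2).$$

Read from bottom to top, the diagram is a sequence of cups, caps and elements $p$. Let $2k$ be its maximal number of strands. We reproduce it on exactly $2k$ strands, by starting with $k$ cups and keeping the unused cups on the right. If a cup occupies the positions $i$ and $i+1$, then $u_{i+1}$ moves it one step to the right and $u_{i-1}$ moves it one step to the left, and the rest of the diagram is unchanged up to isotopy.

An element $p$ is reproduced by a letter $p_i$. For a cup, we move an unused cup to the required place. For a cap, we apply $u_i$ and move the cup so created to the right. We end with the closed diagram and $k$ unused cups, which the final caps turn into $k$ circles.
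\end{proof}

\subsection{Construction of a reduction}\label{sec:reduction}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every algebraic number $q\neq0$, computing $P_B(q)$ from the shape $B$ is $\SP$-hard. If $q$ is regular, this remains true for simple shapes.
\end{theorem}

\begin{corollary}\label{cor:matchings}
Counting perfect matchings is $\SP$-complete for monotone graphs, and hence for biconvex and convex graphs.
\end{corollary}

The corollary is the case $q=1$. The value $q=0$ is a true exception, since $P_B(0)$ only tells whether the arrangement of dots without inversions fits in $B$. Until \S\ref{sec:roots}, we assume that $q$ is regular.

\subsubsection{\textbf{Bands of arbitrary size}}

For $m\geq0$, let $\theta_m=q^{-m}[m]$. These numbers are pairwise distinct, since $\theta_m-\theta_i=q^{-m}[m-i]$ for $i\leq m$.

\begin{definition}
For $\theta\in\C$, we define $G_\theta:M_w^k\to M_{w+1}^k$ by
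\begin{equation}\label{eq:G}
G_\theta f=\sum_{r=0}^kq^{-r(k-r)}\,\frac{(\theta-\theta_0)\cdots(\theta-\theta_{r-1})}{[r]!}\;D^{(r)}f\otimes x^r.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:G}
For $f\in M_w^k$ and $m\geq0$, we have $D^{(m)}O_mf=q^{mk}G_{\theta_m}f$.
\end{lemma}

\begin{proof}
By (\ref{eq:leibniz}), the left side is $\sum_rq^{(m-r)(k-r)}\qbin mrD^{(r)}f\otimes x^r$. For $\theta=\theta_m$, the fraction in (\ref{eq:G}) equals $q^{-mr}\qbin mr$, which is $0$ when $r>m$.
\end{proof}

We shall use three values of the parameter:
$$\Theta=\Big\{-1,\ -1-\frac1q,\ -1-\frac1{q[2]}\Big\}.$$
An \textit{extended program} is a sequence of instructions among $O_1$, $D$, $K$ and $G_\theta$ with $\theta\in\Theta$, leading from $M_0$ to $M_0$.

\begin{proposition}\label{prop:interpolation}
The value of an extended program can be computed in polynomial time with an oracle which returns $P_B(q)$ for simple shapes $B$.
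\end{proposition}

\begin{proof}
Let $\ell$ be the length of the program, and replace the three elements of $\Theta$ by three indeterminates. At each stage the current vector is homogeneous, of a degree at most $\ell$ which does not depend on the indeterminates. By (\ref{eq:G}), the value is a polynomial of degree at most $\ell^2$ in each of them.

Substitute $\theta_{m_1},\theta_{m_2},\theta_{m_3}$ for the indeterminates, with $0\leq m_i\leq\ell^2$. By Lemma \ref{lem:G}, we obtain a known power of $q$ times the value of an ordinary program, which draws at most $\ell^3$ rows. The oracle provides this value, by Lemma \ref{lem:program} and Fact \ref{fact:simple}. These $(\ell^2+1)^3$ values determine the polynomial by Lagrange interpolation, and we evaluate it at the elements of $\Theta$.
\end{proof}

\begin{example}
Apply $O_1,G_\theta,K,D,K$ in this order. The successive vectors are
$$x,\qquad x\otimes1+\theta\,(1\otimes x),\qquad\theta x,\qquad\theta,\qquad\theta.$$
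For $\theta=\theta_m$, the corresponding shape has $m$ dots in the rows $1,\hdots,m+1$ of the first column, and one dot in the rows $2,\hdots,m+1$ of the second column. Its polynomial is indeed $q^m\theta_m=[m]$. For $\theta=-1$, the second vector is the invariant $c$.
\end{example}

\subsubsection{\textbf{Rotation of the queue}}

We write $G=G_{-1}$. It corresponds to a band of $m=-1$ rows.

\begin{proposition}\label{prop:rotation}
For $u\in M_w^k$, the vector $Gu$ is the unique invariant whose constant term in the last factor is $u$. The map $\rho=GK$ acts on $Z_w^k$, for $w\geq1$, by
\begin{equation}\label{eq:rho}
\rho\Big(\sum_ax^a\otimes f_a\Big)=\sum_aq^{a(1-k)}f_a\otimes x^a.
\end{equation}
\end{proposition}

\begin{proof}
We have $-1-\theta_i=-q^{-i}[i+1]$. So, for $\theta=-1$, the coefficient of $D^{(r)}u\otimes x^r$ in (\ref{eq:G}) is $(-1)^rq^{\binom{r+1}2-rk}$, and the first assertion follows from (\ref{eq:right}). For the second one, apply this to $u=f_0$ and compare with (\ref{eq:left}).
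\end{proof}

\begin{remark}
For $q=1$, the invariants are the polynomials $f(x_1,\hdots,x_w)$ that are unchanged by translations, and $Gf=f(x_1-y,\hdots,x_w-y)$ where $y$ is the new variable. Thus $\rho$ gives the name $y$ to the oldest variable $x_1$.
\end{remark}

\begin{definition}
A linear map defined on a subspace of $M_w^k$ is \textit{realizable} if it agrees there, up to an explicit factor $\pm q^n$, with an explicit product of instructions $O_1$, $D$, $K$ and $G_\theta$ ($\theta\in\Theta$), whose length is polynomial in $w+k$.
\end{definition}

For $f\in M_w$ with $w\geq2$, we write $f=\sum_{a,b}x^a\otimes x^b\otimes f_{ab}$. If $f$ is an invariant, the coefficient of $1\otimes1$ in the first two factors of $Df$ gives
\begin{equation}\label{eq:f00}
Df_{00}=-(f_{10}+f_{01}).
\end{equation}

\begin{lemma}\label{lem:realizable}
The following maps are realizable:
\begin{enumerate}
\item $\rho$ and $\rho^{-1}$, on $Z_w^k$;
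\item the map $J:M_{w-1}^k\to Z_w^k$ which sends $u$ to the unique invariant $f$ with $Kf=u$;
\item $f\mapsto f\otimes c$, on $Z_w^k$;
\item $L_\xi:f\mapsto\xi f_{10}+f_{01}$, on $Z_w^k$, for $w\geq2$ and $\xi-1\in\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (\ref{eq:rho}), the map $\rho^w$ is the multiplication by $q^{k(1-k)}$. So $\rho^{-1}$ is a multiple of $\rho^{w-1}$.

(2) We have $J=\rho^{-1}G$.

(3) The vector $f\otimes c$ is an invariant whose constant term in the last factor is $f\otimes x$. Hence $f\otimes c=GO_1f$.

(4) Let $\theta=\xi-1$ and $u=Kf$. By (\ref{eq:left}), we have $Du=-\sum_bx^b\otimes f_{1b}$. The first two terms of (\ref{eq:G}) then give
$$KG_\theta u=f_{00}\otimes1-q^{1-k}\theta\,f_{10}\otimes x+\cdots,$$
where the other terms have degree at least $2$ in the last factor. Put $g=DKG_\theta u$. Since $f_{10}$ has degree $k-1$, Formulas (\ref{eq:leibniz}) and (\ref{eq:f00}) show that the constant term of $g$ in the last factor is
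$$Df_{00}-\theta f_{10}=-L_\xi f.$$
This is also the coefficient of $1\otimes1$ in the last two factors of the invariant $Gg$. By (\ref{eq:rho}), it equals $KK\rho^{-2}Gg$.
\end{proof}

\subsubsection{\textbf{The Temperley--Lieb generators}}

Let $R\subset\C[x]$ be the span of $1$ and $x$. We define an operator $e$ on $R\otimes R$ by
$$e(1\otimes1)=e(x\otimes x)=0,\qquad e(x\otimes1)=c,\qquad e(1\otimes x)=-qc,$$
and we denote by $e_i$ its action on the factors $i$ and $i+1$ of $R^{\otimes w}$.

We have $e(c)=[2]c$. For $z\in\{1,x\}$, a direct computation gives
$$e_1e_2(c\otimes z)=q\,c\otimes z,\qquad e_2e_1(z\otimes c)=q\,z\otimes c.$$
Hence the operators $u_i=q^{-1/2}e_i$ satisfy the relations (\ref{eq:TL}) with
$$\delta=q^{1/2}+q^{-1/2}.$$
This is the standard representation of the Temperley--Lieb algebra, and $p_i=1-e_i/[2]$ in it.

On $R\otimes R$, we have $De=0$ because $Dc=0$. We also have $eD=0$, because $D(x\otimes x)=1\otimes x+q\,x\otimes1$. Since $e$ preserves the degree, $e_i$ and $p_i$ commute with $D$, so they act on $Z_w^k\cap R^{\otimes w}$.

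\begin{proposition}\label{prop:generators}
The operators $e_i$ and $p_i$ are realizable on $Z_w^k\cap R^{\otimes w}$.
\end{proposition}

\begin{proof}
By (\ref{eq:rho}), we have $e_i=\rho^{1-i}e_1\rho^{i-1}$, and likewise for $p_i$. So we may assume that $i=1$. Let $f\in Z_w^k\cap R^{\otimes w}$.

$(a)$ We have $e_1f=c\otimes g$, where $g=f_{10}-qf_{01}=-qL_{-1/q}f$. Since $e_1f$ is an invariant, so is $g$. Formula (\ref{eq:rho}) gives $\rho^{-2}(g\otimes c)=q^{k-1}c\otimes g$. So $e_1$ is realizable, by Lemma \ref{lem:realizable}.

$(b)$ The operator $1-e/[2]$ fixes $1\otimes1$ and $x\otimes x$, and it sends both $x\otimes1$ and $1\otimes x$ to $(q\,x\otimes1+1\otimes x)/[2]$. Therefore
\begin{equation}\label{eq:Kp}
Kp_1f=1\otimes f_{00}+\frac1{[2]}\,x\otimes(f_{10}+f_{01}).
\end{equation}
Write $GKKf=\sum_ag_a\otimes x^a$. By (\ref{eq:right}) and (\ref{eq:f00}), we have $g_0=f_{00}$ and $g_1=q^{1-k}(f_{10}+f_{01})$. The vector $(GKKf)\otimes c$ is an invariant of degree $k+1$, so (\ref{eq:rho}) gives
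$$f':=\rho^{-3}\big((GKKf)\otimes c\big)=\sum_aq^{k(a+1)}\,x^a\otimes c\otimes g_a.$$
It follows that
$$f'_{01}=q^k\,(1\otimes f_{00}),\qquad f'_{10}=-q^{k+1}\,x\otimes(f_{10}+f_{01}).$$
For $\xi=-1/(q[2])$, a comparison with (\ref{eq:Kp}) yields $L_\xi f'=q^kKp_1f$. As $p_1f$ is an invariant, we conclude that $JL_\xi f'=q^kp_1f$. All the maps used are realizable, by Lemma \ref{lem:realizable}.
\end{proof}

\subsubsection{\textbf{Proof of Theorem \ref{thm:main} for regular $q$}}

Put $Q=\delta^2=2+q+q^{-1}$. The values $Q=0,1,2$ only occur when $q$ is a root of unity of order $2,3,4$ respectively, so Theorem \ref{thm:vertigan} applies to $Q$.

Let $\Gamma=(V,E)$ be a planar graph, and let $k$ and $W$ be given by Lemma \ref{lem:flow}. We build an extended program in three parts.

The first part produces $c^{\otimes k}\in Z_{2k}^k\cap R^{\otimes2k}$, by Lemma \ref{lem:realizable}(3).

The second part applies the letters of $W$, then those of $\Omega$, by Proposition \ref{prop:generators}. Since $\Omega c^{\otimes k}=\delta^kc^{\otimes k}$, Formula (\ref{eq:plat}) gives
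$$\Omega W\,c^{\otimes k}=\delta^{-k}\,\Omega W\Omega\,c^{\otimes k}=\langle W\rangle\,c^{\otimes k}.$$

The third part applies $k$ times the product $KDK$. For every invariant $g$, we have $K(c\otimes g)=-x\otimes g$ and $D(x\otimes g)=1\otimes g$, so that $KDK(c\otimes g)=-g$.

This extended program has polynomial length, and its value is
$$\pm\,q^{n/2}\,\delta^{k+|V|-|E|}\,\Phi_\Gamma(Q),$$
where the sign and the integer $n$ are known. By Proposition \ref{prop:interpolation}, we can thus compute $\Phi_\Gamma(Q)$ in polynomial time with an oracle for simple shapes. \hfill$\qed$

\subsubsection{\textbf{Proof of Theorem \ref{thm:main} for roots of unity}}\label{sec:roots}

Let $\zeta$ be a root of unity of order $\ell\geq2$. At $q=\zeta$, the coefficient $\qbin{\ell n}{r}$ equals $\binom{n}{r/\ell}$ if $\ell$ divides $r$, and it vanishes otherwise. By (\ref{eq:D}), the substitution $x\mapsto x^\ell$ therefore turns the operator $D^{(d)}$ at $q=1$ into the operator $D^{(\ell d)}$ at $q=\zeta$.

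Take a program which draws a shape $B$, and replace each $O_m$ by $O_{\ell m}$ and each $D^{(d)}$ by $D^{(\ell d)}$. By Lemma \ref{lem:program}, the new program draws a shape $B'$ such that $P_{B'}(\zeta)=P_B(1)$. The result follows from the case $q=1$. \hfill$\qed$

\section{Schubert varieties and linear degenerations}\label{sec:varieties}

\subsection{Bruhat intervals}\label{sec:bruhat}

For $\sigma\in\Sig_N$, let $\sigma[u,v]$ be the number of integers $i\leq u$ such that $\sigma(i)>v$. In the Bruhat order, $\sigma\leq\pi$ if and only if $\sigma[u,v]\leq\pi[u,v]$ for all $u$ and $v$ (see \cite[Theorem 2.1.5]{BB}). We put
$$P_\pi(q)=\sum_{\sigma\leq\pi}q^{\inv(\sigma)}.$$
The Schubert variety $X_\pi$ has the Poincar\'e polynomial $P_\pi(q^2)$, and it has $P_\pi(q)$ points over the field with $q$ elements.

\begin{theorem}\label{thm:bruhat}
For every regular algebraic number $q$, computing $P_\pi(q)$ from the permutation $\pi$ is $\SP$-hard. In particular, it is $\SP$-complete to compute the size of a lower Bruhat interval, or the number of points of a Schubert variety over a fixed finite field.
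\end{theorem}

The configurations of a simple shape need not form an interval, so this is not a special case of Theorem \ref{thm:main}. We shall inflate the shape into a family of intervals, and interpolate once more.

\subsubsection{\textbf{Circulations}}

Let $B$ be a simple shape of height $n\geq2$. Its configurations are the permutations $\sigma\in\Sig_n$ such that $a_u\leq\sigma(u)\leq b_u$ for all $u$.

Exchanging two values that form an inversion preserves these inequalities. So either $P_B=0$, or $a_u\leq u\leq b_u$ for all $u$. In the second case, if $b_u=u$ or $a_{u+1}=u+1$ for some $u<n$, then every configuration preserves $\{1,\hdots,u\}$, and $P_B$ is the product of the polynomials of two smaller shapes. We may therefore assume that all the pairs $(u,v)\in\{1,\hdots,n\}^2$ with $|u-v|\leq1$ are boxes of $B$.

\begin{definition}
A \textit{circulation} is a family $A=(A_{uv})_{u\neq v}$ of nonnegative integers, with $1\leq u,v\leq n$, such that $\sum_vA_{uv}=\sum_vA_{vu}$ for all $u$. We denote this sum by $\deg_uA$. A \textit{corner} is a set of pairs of one of the forms
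\begin{align*}
\{(u',v'):u'\leq u,\ v'>v\}&\quad\text{with $u\leq v$},\\
\{(u',v'):u'>u,\ v'\leq v\}&\quad\text{with $u\geq v$}.
\end{align*}
We write $A\preceq T$ if the sum of $A$ over each corner is at most that of $T$.
\end{definition}

For each box $(u,v)$ of $B$ with $u\neq v$, consider the cycle which jumps from $u$ to $v$ and comes back by unit steps. Let $T$ be $n$ times the sum of these cycles. It is a circulation supported on $B$, and $T_{uv}\geq n$ for each box with $u\neq v$. We put
$$\Delta=\sum_{u\neq v}|u-v|\,T_{uv}\leq2n^4.$$

\begin{lemma}\label{lem:circulations}
The circulations $A\preceq T$ with $\deg_uA\leq1$ for all $u$ are the off-diagonal parts of the matrices of the permutations in $DC(B)$. Moreover, every $A\preceq T$ satisfies $\sum|u-v|A_{uv}\leq\Delta$.
\end{lemma}

\begin{proof}
A circulation whose degrees are at most $1$ is the off-diagonal part of a unique permutation matrix. As $(a_u)$ and $(b_u)$ are weakly increasing, each pair outside $B$ lies in a corner disjoint from $B$. So $A\preceq T$ forces $A$ to be supported on $B$.

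Conversely, let $A$ come from a permutation in $DC(B)$. Its sum over a corner disjoint from $B$ is $0$. Its sum over any other corner is at most $n$, while that of $T$ is at least $n$.

Finally, $\sum|u-v|A_{uv}$ is the total of the sums of $A$ over the corners defined by $u=v$.
\end{proof}

\subsubsection{\textbf{Inflation}}

Let $m\geq\Delta$, and cut $\{1,\hdots,nm\}$ into $n$ consecutive blocks of size $m$. For $\sigma\in\Sig_{nm}$, let $A_{uv}(\sigma)$ be the number of elements of the $u$-th block that $\sigma$ sends into the $v$-th block. The entries with $u\neq v$ form a circulation $A(\sigma)$, and $A_{uu}(\sigma)=m-\deg_uA(\sigma)$.

We define a permutation $\pi_m$ with $A(\pi_m)=T$. Put $T_{uu}=m-\deg_uT\geq0$. Cut the $u$-th block of positions into consecutive pieces of sizes $T_{un},\hdots,T_{u1}$, and the $v$-th block of values into consecutive pieces of sizes $T_{nv},\hdots,T_{1v}$. For each $(u,v)$, the permutation $\pi_m$ maps the piece of positions indexed by $(u,v)$ decreasingly onto the piece of values indexed by $(u,v)$. Both $\pi_m$ and $\pi_m^{-1}$ are then decreasing on each block.

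The next lemma is the usual description of the Bruhat order on double cosets.

\begin{lemma}\label{lem:cosets}
For $\sigma\in\Sig_{nm}$, we have $\sigma\leq\pi_m$ if and only if $A(\sigma)\preceq T$.
\end{lemma}

\begin{proof}
Let $\phi(i,j)=\pi_m[i,j]-\sigma[i,j]$. Fix $j$, and let $i$ run across a block. The increments of $\pi_m[i,j]$ are first $1$ and then $0$, and those of $\sigma[i,j]$ are $0$ or $1$. So $\phi$ weakly increases and then weakly decreases, and its minimum is reached at one of the two ends. The same holds for $j$, because $\pi_m^{-1}$ is decreasing on each block. Thus $\sigma\leq\pi_m$ if and only if $\phi(um,vm)\geq0$ for all $u$ and $v$.

If $u\leq v$, then $\sigma[um,vm]$ is the sum of $A(\sigma)$ over the corresponding corner of the first form. If $u\geq v$, it is $(u-v)m$ plus the sum over the corresponding corner of the second form. The lemma follows.
\end{proof}

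\subsubsection{\textbf{Proof of Theorem \ref{thm:bruhat}}}

Let $A$ be a circulation with degrees at most $m$, and put $A_{uu}=m-\deg_uA$. A permutation $\sigma$ with $A(\sigma)=A$ is given by a distribution of each block of positions among the blocks of values, a distribution of each block of values among the blocks of positions, and a bijection between two sets of size $A_{uv}$ for each $(u,v)$. Hence
$$\sum_{A(\sigma)=A}q^{\inv(\sigma)}=q^{\iota}\,\frac{([m]!)^{2n}}{\prod_{u,v}[A_{uv}]!},\qquad\text{where}\quad\iota=\sum_{u<u',\,v>v'}A_{uv}A_{u'v'}.$$
No term of $\iota$ contains two diagonal entries. So $\iota=\alpha(A)\,m+\beta(A)$, where $\beta(A)$ does not depend on $m$ and
$$\alpha(A)=\sum_{u\neq v}(|u-v|-1)A_{uv}.$$
By Lemma \ref{lem:cosets}, we obtain
\begin{equation}\label{eq:inflation}
\frac{P_{\pi_m}(q)}{([m]!)^n}=\sum_{A\preceq T}q^{\alpha(A)m+\beta(A)}\;\frac{\prod_u[m][m-1]\cdots[m-\deg_uA+1]}{\prod_{u\neq v}[A_{uv}]!}.
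\end{equation}

Put $t=[m]$, so that $q^m=1+(q-1)t$ and $[m-i]=q^{-i}(t-[i])$. The index set of the sum does not depend on $m$, so the right side of (\ref{eq:inflation}) is a fixed polynomial in $t$. The term indexed by $A$ has degree at most
$$\alpha(A)+\sum_u\deg_uA=\sum_{u\neq v}|u-v|A_{uv}\leq\Delta.$$
We can therefore recover this polynomial from the numbers $P_{\pi_m}(q)$ for $\Delta\leq m\leq2\Delta$.

Now evaluate it at $t=1$, which corresponds to $m=1$. Only the circulations with degrees at most $1$ contribute, and for those $\alpha(A)+\beta(A)$ is the number of inversions of the associated permutation. By Lemma \ref{lem:circulations}, the result is $P_B(q)$. Theorem \ref{thm:main} then gives the hardness. When $q$ is a positive integer, the problem is in $\SP$ because Bruhat comparisons take polynomial time. \hfill$\qed$

\subsection{Linear degenerations}\label{sec:linear}

For $I\subset\{1,\hdots,N\}$, let $pr_I$ be the projection of $\C^N$ that kills the coordinates indexed by $I$. Given subsets $I_1,\hdots,I_{N-2}$, we consider the linear degeneration \cite{CFFFR}
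$$\F(I_\bullet)=\{(V_1,\hdots,V_{N-1}):V_r\subset\C^N,\ \dim V_r=r,\ pr_{I_r}V_r\subset V_{r+1}\}.$$
We get the flag variety if all the $I_r$ are empty, and $\F_N^a$ if $I_r=\{r+1\}$ for all $r$.

\begin{theorem}\label{thm:linear}
Computing the Euler characteristic $\chi(\F(I_\bullet))$ from the subsets $I_1,\hdots,I_{N-2}$ is $\SP$-complete.
\end{theorem}

\subsubsection{\textbf{Segments and slots}}

We call the integers $0,1,\hdots,N-1$ \textit{steps}, and we put $I_0=I_{N-1}=\emptyset$. Suppose that a coordinate $i$ belongs to $I_r$ exactly for the steps $r_1<\dots<r_p$. Its \textit{segments} are the intervals of steps
$$[0,r_1],\ [r_1,r_2],\ \hdots,\ [r_p,N-1].$$
We give each step $r$ a set of $1+|I_r|$ \textit{slots}. There are as many slots as segments. An assignment of slots to segments is \textit{valid} if it is injective and gives each segment a slot of one of its steps.

\begin{lemma}\label{lem:slots}
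The number of valid assignments of all the segments is $\chi(\F(I_\bullet))\prod_r(1+|I_r|)!$.
\end{lemma}

\begin{proof}
The Euler characteristic is the number of fixed points of the diagonal torus. These are the sequences of sets $(S_1,\hdots,S_{N-1})$ such that $S_r\setminus I_r\subset S_{r+1}$ and $|S_r|=r$.

The inclusions mean that, for each segment $[r,r']$ of each coordinate $i$, there is a step $t\in[r,r']$ such that
$$i\in S_u\iff u>t\qquad(r<u\leq r').$$
This step is unique. For $1\leq u\leq N-1$, the number of segments whose step $t$ is smaller than $u$ equals $|S_u|+\sum_{r<u}|I_r|$. So the conditions $|S_u|=u$ mean that each step $r$ is chosen by exactly $1+|I_r|$ segments. It remains to distribute the slots of each step.
\end{proof}

\subsubsection{\textbf{Proof of Theorem \ref{thm:linear}}}

The description of the fixed points shows that the problem is in $\SP$. Let $B$ be a simple shape of height $n$. We may assume that each row has a box, and the boxes of a row are then in consecutive columns. Let $s_j$ (resp. $t_j$) be the number of rows whose first (resp. last) box is in the $j$-th column.

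For $m\geq2n+2$ and $\mu\geq1$, we take the following steps, in this order: $\mu$ initial steps; for each column $j$, a group of $m-s_j-t_j\geq2$ steps; and $\mu$ final steps. Let $N\geq2n$ be their number. At the first (resp. last) step $r$ of the $j$-th group, we let $I_r$ be the set of rows whose first (resp. last) box is in the $j$-th column. All the other sets $I_r$ are empty. Each group then has exactly $m$ slots.

Each of the $N-n$ coordinates $i>n$ has one segment, which contains all the steps. So the number of Lemma \ref{lem:slots} is $(N-n)!\,Y(m,\mu)$, where $Y(m,\mu)$ counts the valid assignments of the segments of the coordinates $1,\hdots,n$. Such a coordinate $i$ has three segments, and the middle one is the union of the groups $j$ for which $(j,i)$ is a box.

The initial steps belong to the $n$ first segments and to no other of these $3n$ segments. Likewise, the final steps belong only to the $n$ last segments. Consequently, for fixed $m$, the number $Y(m,\mu)$ is a polynomial in $\mu$ of degree at most $2n$. The coefficient of $\mu^{2n}$ counts the valid assignments of the middle segments, so it equals
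$$\sum_\psi\;\prod_{j=1}^nm(m-1)\cdots(m-|\psi^{-1}(j)|+1),$$
where $\psi$ runs over the maps which send each row to the column of one of its boxes. This is a polynomial in $m$ of degree at most $n$, and its value at $m=1$ is $|DC(B)|$.

Two interpolations thus give $|DC(B)|$ from polynomially many Euler characteristics, and we conclude with Corollary \ref{cor:matchings}. \hfill$\qed$

\begin{remark}
At a root of unity other than $1$, the factors $[d]!$ of Fact \ref{fact:simple} may vanish, and our proofs do not apply to simple shapes or to Theorem \ref{thm:bruhat}. Some exception is necessary: at $q=-1$, the polynomial of a simple shape is a determinant, and $P_\pi(-1)=0$ unless $\pi$ is the identity. We do not know the complexity of these two problems at the roots of unity of order at least $3$.
\end{remark}

\end{document}
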